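\documentclass[11pt]{scrartcl}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{question}[theorem]{Question}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Hy}{\mathbb{H}^2}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\bO}{\overline{\mathcal{O}}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\GE}{\mathrm{GE}}
\newcommand{\E}{\mathrm{E}}
\newcommand{\diag}{\mathrm{diag}}

\title{Unstable $K_1$ of group rings of surfaces and $3$-manifolds}
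\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent\textbf{Abstract}: We show that stability for $K_1$ fails over the rational group algebra of every closed hyperbolic surface and every closed hyperbolic $3$-manifold. For infinitely many $n$ the group $\GL_n$ has a free quotient of infinite rank in which $\GL_{n-1}$, and hence every elementary or diagonal matrix, becomes trivial. In particular these general linear groups are not homologically stable. For $3$-manifolds that fibre over the circle with hyperbolic fibre, we obtain an infinite cyclic quotient of this kind for arbitrary coefficients, including $\Z$.
\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{Elementary matrices}
Let $R$ be a unital ring. We write $\E_n(R)\subseteq \GL_n(R)$ for the subgroup generated by the elementary matrices, and $\GE_n(R)$ for the subgroup generated by the elementary and the invertible diagonal matrices. We regard $\GL_{n-1}(R)$ as a subgroup of $\GL_n(R)$ via $g\mapsto \diag(g,1)$. The group $K_1(R)$ is the colimit of the abelianizations $H_1(\GL_n(R))$, and stability theorems say that this colimit is reached at a finite stage. One obstruction to stability is the group
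\[
Q_n(R):=\GL_n(R)/\langle\!\langle \GL_{n-1}(R)\rangle\!\rangle ,
\]
whose abelianization is the cokernel of $H_1(\GL_{n-1}(R))\to H_1(\GL_n(R))$. For $n\geq 3$ each elementary matrix, and each diagonal matrix with a single entry different from $1$, is conjugate into $\GL_{n-1}(R)$. Hence $\GE_n(R)$ maps trivially to $Q_n(R)$.

If $R$ has finite stable rank, then $Q_n(R)$ is trivial for large $n$ by Bass \cite{Ba64}, injective stability holds by Vaserstein \cite{Va69}, and the groups $\GL_n(R)$ are homologically stable by van der Kallen \cite{vdK80}. This covers the integral group rings of virtually polycyclic groups. For other groups $G$, and a field $k$, the following is known about $\GL_n(k[G])=\GE_n(k[G])$.
\begin{itemize}
\item It holds for all $n$ if $G$ is free, by Cohn \cite{Co66}.
\item It holds for all $n\geq 3$ if $G$ is free abelian, by Suslin \cite{Su77}.
\item It holds if $G$ acts on a $1$-hyperbolic space with minimal displacement greater than $100\log_2((n+1)!)$, by Avramidi and Delzant \cite{AD23}.
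\end{itemize}
For a fixed hyperbolic manifold the last result applies to a bounded range of $n$. This leaves the following question open, already for surfaces.

\begin{question}\label{question}
Let $G$ be the fundamental group of a closed hyperbolic surface or $3$-manifold, and let $A$ be a field or $\Z$. Is $\GL_n(A[G])=\GE_n(A[G])$ for all large $n$? Do the groups $\GL_n(A[G])$ satisfy homological stability?
\end{question}

\begin{remark}
For $2\times 2$ matrices many negative results are known. Cohn \cite{Co66} found a non-elementary matrix over $k[x,y]$ by looking at leading terms, and Bachmuth and Mochizuki \cite{BM82} treated most Laurent polynomial rings. Grunewald, Mennicke and Vaserstein \cite{GMV94} and Krsti\'c and McCool \cite{KM97} constructed large free quotients of $\SL_2$ over polynomial rings. Mason \cite{Ma91} showed that there are no non-abelian free quotients once $n\geq 3$ is large compared to the stable rank. In size $n\geq 3$, Gerasimov \cite{Ge87} used free products of rings to construct rings for which $\GE_n$ is a proper free factor of $\GL_n$. We are not aware of earlier examples of free quotients of $Q_n$, for arbitrarily large $n$, over the group ring of a torsion-free group.
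\end{remark}

Our first result gives a negative answer to both parts of Question \ref{question} over $\Q$, over $\C$, and over every other field that is not algebraic over a finite field.

\begin{theorem}[see Theorem \ref{mainA}]\label{theoremA}
Let $S$ be a closed surface with $\chi(S)<0$. Let $G$ be a group that contains $\pi_1(S)$ and such that $\kappa[G]$ is a domain for every field $\kappa$. Put $n=2-d\chi(S)$, where $d\geq 3$ if $S$ is orientable and $d$ is sufficiently large otherwise.
\begin{enumerate}
\item Let $A$ be a commutative ring with a homomorphism to a discretely valued field under which some unit of $A$ has positive valuation. Then $Q_n(A[G])$ surjects onto a free group of infinite rank.
\item If $A$ is a field that is not algebraic over a finite field, then $H_1(Q_n(A[G]))$ has infinite rank.
\end{enumerate}
In both cases some element of $\GL_n(A[G])\cap \E_{n+1}(A[G])$ has infinite order in $H_1(Q_n(A[G]))$.
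\end{theorem}

\begin{remark}
Group algebras of torsion-free $3$-manifold groups, and hence of hyperbolic surface groups, are domains over every field \cite{FS23}. Every closed hyperbolic $3$-manifold group contains a hyperbolic surface group \cite{KM12}. So the theorem applies to all groups in Question \ref{question}. In part (1) one can take $A=\Q$, $\Z[1/p]$ or $\Z[t^{\pm1}]$. With the last choice we see that $\GL_n(\Z[\pi_1(S)\times\Z])$ is not finitely generated. If $S$ is orientable of genus two, this holds for every even $n\geq 8$. If $\chi(S)=-1$, it holds for every sufficiently large $n$.
\end{remark}

\subsection{Fibred \texorpdfstring{$3$}{3}-manifolds}
The proof of Theorem \ref{theoremA} uses a valuation that comes from the coefficients. For a manifold that fibres over the circle, the fibration provides a valuation instead, and no assumption on the coefficients is needed.

\begin{theorem}[see Theorem \ref{mainB}]\label{theoremB}
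Let $\pi$ be the fundamental group of a closed $3$-manifold that fibres over the circle with connected fibre $S$, where $\chi(S)<0$. Let $A$ be a non-zero commutative ring and let $n=2-d\chi(S)$ with $d$ sufficiently large. Then there is a surjection $Q_n(A[\pi])\to\Z$, and it is non-zero on some element of $\GL_n(A[\pi])\cap\E_{n+1}(A[\pi])$.
\end{theorem}

By \cite{Ag13} and residual finiteness, every closed hyperbolic $3$-manifold has fibred finite covers of arbitrarily large injectivity radius. Therefore the bound on $n$ in the theorem of Avramidi and Delzant cannot be removed, whatever the field. The two theorems have the following consequences.

\begin{corollary}
Let $R$ be one of the group rings in Theorem \ref{theoremA} or Theorem \ref{theoremB}, and let $n$ be as in that theorem.
\begin{enumerate}
\item We have $\GL_n(R)\neq\GE_n(R)$ and $\E_n(R)\neq\GL_n(R)\cap\E_{n+1}(R)$.
\item The map $H_1(\GL_{n-1}(R);\Q)\to H_1(\GL_n(R);\Q)$ is not surjective, and the map $H_1(\GL_n(R);\Q)\to H_1(\GL_{n+1}(R);\Q)$ is not injective.
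\item Let $Y$ be a closed smooth manifold of dimension at least $5$ whose fundamental group is a group $\pi$ as in Theorem \ref{theoremB}. Then $Y\times[0,1]$ is obtained from $Y$ by attaching $n$ handles of index $2$ and $n$ handles of index $3$ in such a way that no sequence of isotopies and handle slides produces a cancelling pair.
\end{enumerate}
\end{corollary}
\begin{proof}
Let $g\in\GL_n(R)\cap\E_{n+1}(R)$ have infinite order in $H_1(Q_n(R))$. Then $g\notin\GE_n(R)$, which gives (1). The class of $g$ in $H_1(\GL_n(R);\Q)$ does not come from $\GL_{n-1}(R)$. It vanishes in $H_1(\GL_{n+1}(R);\Q)$ because $\E_{n+1}(R)$ is perfect. This gives (2).

For (3) take $R=\Z[\pi]$. There is an $h$-cobordism on $Y$ with $n$ handles of index $2$ and $n$ handles of index $3$ whose incidence matrix is $g$ \cite[\S 11]{Mi66}. Its Whitehead torsion vanishes, so it is a product by the $s$-cobordism theorem. Isotopies, handle slides and changes of the preferred bases multiply the incidence matrix on either side by elements of $\GE_n(R)$. If there were a cancelling pair, the matrix would have an entry that is a unit. It would then lie in $\GE_n(R)\,\GL_{n-1}(R)\,\GE_n(R)$, and $g$ would be trivial in $Q_n(R)$.
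\end{proof}

For a surface group itself, with coefficients in $\Z$ or in an algebraic extension of a finite field, we do not answer Question \ref{question}; see Remark \ref{open}.

\subsection{Structure of the paper}
Section \ref{sec:lattices} works over an arbitrary, usually non-commutative, ring $R$ with a discrete valuation. We introduce a graph of lattices in $R^n$, modelled on the Bruhat--Tits tree \cite{Se80}. Over a field, and for $n\geq 3$, each edge of this graph lies in a triangle. Over a general ring there can be edges that lie in no triangle. Recording the edges of this kind along a path defines a homomorphism $\Theta$ from $Q_n(R)$ to a free group.

In Section \ref{sec:dilations} we find matrices on which $\Theta$ is non-trivial. We start from a row whose entries satisfy essentially one linear relation over the residue ring, and assume that a small perturbation of it is unimodular. The perturbed row splits off a free summand of $R^n$. Rescaling this summand translates along a line of edges of the above kind.

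Section \ref{sec:groups} supplies such rows. The unperturbed row is the first differential in the cellular chain complex of a finite cover of $S$. We choose the cover so that it contains two simple closed curves that cross once and become conjugate in the ambient group. Adding a conjugating element to one entry then makes the row unimodular.

\section{Lattices over valued rings}\label{sec:lattices}
In this section we construct the homomorphism $\Theta$. Elements of $R^n$ are columns. Scalars act on them from the right and matrices from the left. The standard basis is $e_1,\dots,e_n$.

\subsection{Valuations and lattices}

\begin{definition}
A \emph{valued ring} is a ring $R$ together with a map $v\colon R\to\Z\cup\{\infty\}$ and a unit $\varpi$ with $v(\varpi)=1$, such that $v^{-1}(\infty)=\{0\}$ and
\[
v(rs)=v(r)+v(s),\qquad v(r+s)\geq\min(v(r),v(s))\qquad\text{for all } r,s\in R.
\]
We put $\cO=\{r\mid v(r)\geq 0\}$. Then $\cO\varpi^k=\varpi^k\cO=\{r\mid v(r)\geq k\}$. The \emph{residue ring} is $\bO=\cO/\cO\varpi$, and a bar denotes reduction to $\bO$.
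\end{definition}

Both $R$ and $\bO$ are domains. For a matrix $X$ over $R$ let $|X|$ be the minimum of the valuations of its entries. We have $|XY|\geq|X|+|Y|$, and multiplying $X$ on either side by $r\in R$ adds exactly $v(r)$ to $|X|$.

\begin{example}\label{examples}
We will use two valued rings.
\begin{enumerate}
\item Let $K$ be a field with a discrete valuation onto $\Z$ and with residue field $\kappa$, and let $\kappa[G]$ be a domain. Give $R=K[G]$ the minimum of the valuations of the coefficients, and let $\varpi$ be a uniformizer of $K$. Then $\bO=\kappa[G]$.
\item Let $\deg\colon\pi\to\Z$ be a surjection with kernel $N$, and let $\kappa$ be a field such that $\kappa[N]$ is a domain. For $r\in R=\kappa[\pi]$ let $v(r)$ be the minimum of $\deg$ on the support of $r$, and let $\varpi\in\pi$ have degree one. Then $\bO=\kappa[N]$.
\end{enumerate}
In both cases $v$ is additive on products because $\bO$ is a domain.
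\end{example}

For the rest of this section and the next one, $R$ is a valued ring.

\begin{definition}
A subset $L\subseteq R^n$ is a \emph{lattice} if the following hold.
\begin{enumerate}
\item There is a set $\Phi$ of rows over $R$ with $L=\{p\mid \varphi p\in\cO\text{ for all }\varphi\in\Phi\}$.
\item There is an $m$ with $\cO^n\varpi^m\subseteq L\subseteq\cO^n\varpi^{-m}$.
\end{enumerate}
We write $L^+=L\varpi^{-1}$. The \emph{depth} $\ell(L)$ is the least $m\geq0$ such that
\[
g\cO^n\varpi^m\subseteq L\subseteq g\cO^n\qquad\text{for some }g\in\GL_n(R).
\]
\end{definition}

Lattices are right $\cO$-modules. If $L$ and $L'$ are lattices, then so are $L\cap L'$, $gL$ for $g\in\GL_n(R)$, and $L\varpi^k$. The last one is defined by the rows $\varpi^{-k}\varphi$. Since $\cO^n\varpi^k$ is the image of $\cO^n$ under the scalar matrix $\varpi^k$, the depth is finite and $\ell(L)=\ell(gL)=\ell(L^+)$.

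\begin{lemma}\label{basic}
Let $L\subseteq R^n$ be a lattice.
\begin{enumerate}
\item If $L\subsetneq L'$, there is a row $\varphi$ with $\varphi L\subseteq\cO$ and $\varphi L'\not\subseteq\cO$.
\item If $n\geq2$, there is a lattice strictly between $L$ and $L^+$.
\end{enumerate}
\end{lemma}
\begin{proof}
For (1), one of the rows that define $L$ will do. For (2), write $p_1$ for the first entry of $p$, let $k=\min\{v(p_1)\mid p\in L\}$, and put
\[
N=\{p\in L^+\mid v(p_1)\geq k\}.
\]
This is a lattice containing $L$. If $p\in L$ attains the minimum, then $p\varpi^{-1}\in L^+\setminus N$. If $i$ is minimal with $e_2\varpi^i\in L$, then $e_2\varpi^{i-1}\in N\setminus L$.
\end{proof}

\subsection{Isolated steps}

\begin{definition}
A \emph{step} is a pair $(L,L')$ of lattices with $L\subseteq L'\subseteq L^+$. Its \emph{successor} is the step $(L',L^+)$. A step $(L,L')$ is called
\begin{itemize}
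\item \emph{minimal} if $L\neq L'$ and no lattice lies strictly between $L$ and $L'$,
\item \emph{isolated} if it is minimal and its successor is minimal,
\item \emph{positive} if it is isolated, the $\cO$-module $L'/L$ is cyclic and $L^+/L'$ is not cyclic,
\item \emph{negative} if its successor is positive.
\end{itemize}
\end{definition}

These properties are invariant under $\GL_n(R)$. They are also invariant under multiplication by powers of $\varpi$, because $(L+p\cO)\varpi^k=L\varpi^k+p\varpi^k\cO$. The second successor of $(L,L')$ is $(L^+,L'^+)$. It follows that a step is positive exactly if its successor is negative, that negative steps are isolated, and that no step is both positive and negative.

\begin{definition}
Let $F$ be the free group with basis $f_0,f_1,f_2,\dots$. The \emph{weight} of a step is
\[
w(L,L')=\begin{cases}
f_{\ell(L)} & \text{if $(L,L')$ is positive,}\\
f_{\ell(L')}^{-1} & \text{if $(L,L')$ is negative,}\\
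1 & \text{otherwise.}
\end{cases}
\]
\end{definition}

The weight is invariant under $\GL_n(R)$. As $\ell(L^+)=\ell(L)$, the weight of the successor of a step is the inverse of the weight of the step.

\begin{lemma}\label{triangle}
If $L\subseteq L'\subseteq L''\subseteq L^+$ are lattices, then $w(L,L'')=w(L,L')\,w(L',L'')$.
\end{lemma}
\begin{proof}
This is clear if $L=L'$ or $L'=L''$. If $L''=L^+$, then $(L',L'')$ is the successor of $(L,L')$, so the right-hand side is $1$. The left-hand side is $1$ as well, since the successor $(L^+,L^+)$ of $(L,L'')$ is not minimal.

Now let all three inclusions be strict. The step $(L,L'')$ is not minimal because of $L'$. The successor $(L',L^+)$ of $(L,L')$ is not minimal because of $L''$. The successor $(L'',L'^+)$ of $(L',L'')$ is not minimal because of $L^+$. So none of the three steps is isolated, and all weights are $1$.
\end{proof}

\subsection{A homomorphism to a free group}
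We now extend the weight to arbitrary pairs of lattices.

\begin{proposition}\label{cocycle}
There is a $\GL_n(R)$-invariant function $W$ from pairs of lattices to $F$ that agrees with $w$ on steps and satisfies
\[
W(L,L')\,W(L',L'')=W(L,L'')
\]
for all lattices $L,L',L''$.
\end{proposition}
\begin{proof}
First let $L\subseteq L'$. The lattices $L'\cap L\varpi^{-j}$ for $j\geq0$ form a chain of steps that starts at $L$ and is eventually equal to $L'$. Let $W(L,L')$ be the product of the weights along this chain.

We claim that any other chain of steps $L=N_0\subseteq\dots\subseteq N_r=L'$ gives the same product. Put $N_{i,j}=N_i\cap L\varpi^{-j}$ for $0\leq i\leq r$ and $0\leq j\leq s$, where $s$ is so large that $L'\subseteq L\varpi^{-s}$. Then $N_{i+1,j+1}\subseteq N_{i,j}^+$. By Lemma \ref{triangle} both paths from $(i,j)$ to $(i+1,j+1)$ in this grid have weight $w(N_{i,j},N_{i+1,j+1})$. Hence all increasing paths from $(0,0)$ to $(r,s)$ give the same product. We have $N_{0,j}=N_{i,0}=L$, $N_{i,s}=N_i$ and $N_{r,j}=L'\cap L\varpi^{-j}$. Comparing the two paths along the boundary of the grid proves the claim.

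Thus $W$ extends $w$, and the required identity holds for $L\subseteq L'\subseteq L''$. For arbitrary lattices put $W(L,L')=W(N,L)^{-1}W(N,L')$, where $N$ is any lattice contained in both. This does not depend on $N$, as one sees by passing to the intersection of two choices. The identity follows by using one $N$ for all three lattices, and invariance is inherited from $w$.
\end{proof}

\begin{theorem}\label{theta}
The map $\Theta\colon\GL_n(R)\to F$ given by $\Theta(g)=W(\cO^n,g\cO^n)$ is a homomorphism. For every lattice $L$ the element $\Theta(g)$ is conjugate to $W(L,gL)$. If $n\geq3$, then $\Theta$ factors through $Q_n(R)$.
\end{theorem}
\begin{proof}
By Proposition \ref{cocycle} we have $\Theta(gh)=W(\cO^n,g\cO^n)W(g\cO^n,gh\cO^n)=\Theta(g)\Theta(h)$ and
\[
\Theta(g)=W(\cO^n,L)\,W(L,gL)\,W(\cO^n,L)^{-1}.
\]
Let $n\geq 3$ and $g\in\GL_{n-1}(R)$. Join $\cO^{n-1}\cap g\cO^{n-1}$ to $\cO^{n-1}$ and to $g\cO^{n-1}$ by chains of steps in $R^{n-1}$, and add the summand $\cO$ throughout. This expresses $\Theta(g)$ through the weights of steps $(N\oplus\cO,N'\oplus\cO)$, where $(N,N')$ is a step in $R^{n-1}$. It suffices to see that no such step is isolated. If $N'\neq N^+$, then
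\[
N'\oplus\cO\subsetneq N^+\oplus\cO\subsetneq (N\oplus\cO)^+,
\]
so the successor is not minimal. If $N'=N^+$, then the step itself is not minimal, by Lemma \ref{basic}(2) applied in $R^{n-1}$.
\end{proof}

\begin{remark}
If $R$ is a field, then all lattices are free, and isolated steps exist only for $n=2$. They are the edges of the Bruhat--Tits tree, and both of their quotients are cyclic. So $\Theta$ is trivial in this case.
\end{remark}

\section{The value of \texorpdfstring{$\Theta$}{Theta} on a dilation}\label{sec:dilations}
This section computes $\Theta$ on a family of matrices attached to a unimodular row. The first subsection studies the kernel of the row by comparing leading terms. Arguments of this type go back to Cohn \cite{Co66}, and were used by Artamonov \cite{Ar81} and Stafford \cite{St85} to produce stably free modules that are not free. The second subsection turns the result into a statement about lattices. Throughout, $n\geq 3$.

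\subsection{Deformations of exact pairs}

\begin{definition}
An \emph{exact pair} consists of a row $c$ and a column $a$ of length $n$ over $\cO$, with $ca=0$ and $\bar a\neq0$, such that the following hold over $\bO$.
\begin{itemize}
\item[(E1)] Every column $q$ with $\bar cq=0$ lies in $\bar a\bO$.
\item[(E2)] Every row $\varphi$ with $\varphi\bar a=0$ lies in $\bO\bar c$.
\item[(E3)] There is no row $\varphi$ with $\varphi\bar a=1$.
\end{itemize}
\end{definition}

Since $|a|=0$, we have $|as|=v(s)$ for all $s\in R$. We will use the first two conditions in the following form.

\begin{lemma}\label{reduce}
Let $(c,a)$ be an exact pair.
\begin{enumerate}
\item If $q$ is a non-zero column over $R$ with $v(cq)>|q|$, there is an $s\in R$ with $v(s)=|q|$ and $|q-as|>|q|$.
\item If $\varphi$ is a non-zero row over $R$ with $v(\varphi a)>|\varphi|$, there is an $r\in R$ with $v(r)\geq|\varphi|$ and $|\varphi-rc|>|\varphi|$.
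\end{enumerate}
\end{lemma}
\begin{proof}
Apply (E1) to the reduction of $q\varpi^{-|q|}$ and (E2) to the reduction of $\varpi^{-|\varphi|}\varphi$, lift the resulting scalars to $\cO$, and scale back.
\end{proof}

\begin{notation}\label{setup}
Until the end of this section we fix an exact pair $(c,a)$, an integer $j\geq1$, and a row $\gamma$ and a column $b$ over $R$ with
\[
|\gamma-c|\geq j\qquad\text{and}\qquad\gamma b=1.
\]
We put $P=\{p\in R^n\mid\gamma p=0\}$ and $\Lambda=P\cap\cO^n$. Then $R^n=P\oplus bR$, and $\Pi=1-b\gamma$ is the projection onto $P$.
\end{notation}

The module $P$ is non-zero. Otherwise $b\gamma=1$, so $b_1\gamma_1=b_2\gamma_2=1$ and $b_1\gamma_2=0$, which is impossible in a domain. In particular $\Lambda$ contains an element $p$ with $|p|=0$.

The next two lemmas show that, as far as valuations are concerned, $P$ behaves like a module of rank one.

\begin{lemma}\label{approx}
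Every $p\in\Lambda$ can be written as $p=as+p'$ with $s\in\cO$ and $|p'|\geq j$. If $|p|=0$, then $v(s)=0$.
\end{lemma}
\begin{proof}
Suppose that $p=as+p'$ with $s\in\cO$ and $0\leq|p'|<j$. Then $cp'=cp=(c-\gamma)p$ has valuation at least $j$. By Lemma \ref{reduce}(1) we can increase $|p'|$ by changing $s$ within $\cO$. Starting from $s=0$, this proves the first claim. The second follows from $v(s)=|p-p'|$.
\end{proof}

\begin{lemma}\label{key}
Let $\varphi$ be a row over $R$ with $\varphi P\neq0$. Then there is a row $\psi$ such that
\[
\psi p=\varphi p\qquad\text{and}\qquad v(\psi p)=|\psi|+|p|\qquad\text{for all }p\in P.
\]
In particular, every row $\varphi$ with $\varphi\Lambda\subseteq\cO$ agrees on $P$ with a row over $\cO$.
\end{lemma}
\begin{proof}
All rows $\psi\in\varphi+R\gamma$ agree with $\varphi$ on $P$. If $p_0\in P$ and $\varphi p_0\neq0$, they satisfy $|\psi|\leq v(\varphi p_0)-|p_0|$. So we can choose $\psi$ with $|\psi|$ maximal.

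We claim that $v(\psi a)=|\psi|$. Otherwise Lemma \ref{reduce}(2) gives an $r$ with $v(r)\geq|\psi|$ and $|\psi-rc|>|\psi|$. As $|r(\gamma-c)|>|\psi|$, we get $|\psi-r\gamma|>|\psi|$, contradicting maximality.

Now let $p\in P$ be non-zero. After multiplying by a power of $\varpi$ we may assume $|p|=0$. Write $p=as+p'$ as in Lemma \ref{approx}. Then $v(\psi as)=|\psi|<v(\psi p')$, so $v(\psi p)=|\psi|$.

For the last claim, take the zero row if $\varphi P=0$. Otherwise evaluating on some $p\in\Lambda$ with $|p|=0$ shows that $|\psi|\geq0$.
\end{proof}

Condition (E3) ensures that $P$ can nevertheless be distinguished from $R$.

\begin{lemma}\label{noncyclic}
The $\cO$-module $\Lambda/\Lambda\varpi$ is not cyclic.
\end{lemma}
\begin{proof}
Suppose that $\Lambda=p_0\cO+\Lambda\varpi$ with $p_0\in\Lambda$. Then $|p_0|=0$, and by iteration $\Lambda=p_0\cO+\Lambda\varpi^k$ for all $k\geq1$. Multiplying by negative powers of $\varpi$, we see that $P=p_0R+\Lambda\varpi$. Apply this to the columns of $\Pi$. We obtain a row $\varphi$ and a matrix $X$ with
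\[
\Pi=p_0\varphi+X,\qquad |X|\geq1.
\]
Since $\Pi p_0=p_0$, it follows that $v(1-\varphi p_0)=|Xp_0|\geq1$. In particular $v(\varphi p_0)=0$. Lemma \ref{key} provides a row $\psi$ with $|\psi|=0$ and $\psi p_0=\varphi p_0$. By Lemma \ref{approx} we have $\bar p_0=\bar a\bar s$ for some $s\in\cO$, and so $\bar\psi\bar a\bar s=1$. In a domain one-sided inverses are two-sided. Hence $\bar s\bar\psi\bar a=1$, which contradicts (E3).
\end{proof}

\subsection{A line of isolated steps}
For a unit $\tau\in R^\times$ define the \emph{dilation}
\[
M(\tau)=1+b(\tau-1)\gamma=\Pi+b\tau\gamma .
\]
It is the identity on $P$ and sends $br$ to $b\tau r$, so it is invertible with inverse $M(\tau^{-1})$. For $i\in\Z$ put
\[
L_i=\Lambda\oplus b\varpi^{-i}\cO=\{p\in R^n\mid |\Pi p|\geq0,\ v(\gamma p)\geq-i\}.
\]
The second description shows that $L_i$ is a lattice. We have $M(\tau)L_i=L_{i-v(\tau)}$, so all $L_i$ lie in one orbit of $\GL_n(R)$.

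\begin{lemma}\label{positive}
For every $i$ the pair $(L_i,L_{i+1})$ is a positive step.
\end{lemma}
\begin{proof}
Applying a dilation, we may assume that $i=0$. We have $L_0^+=\Lambda\varpi^{-1}\oplus b\varpi^{-1}\cO$, so $(L_0,L_1)$ is a step. The module $L_1/L_0$ is cyclic. The module $L_0^+/L_1\cong\Lambda\varpi^{-1}/\Lambda$ is not cyclic by Lemma \ref{noncyclic}. It remains to check that the step and its successor are minimal.

Let $N$ be a lattice with $L_0\subseteq N\subsetneq L_1$. By Lemma \ref{basic}(1) there is a row $\varphi$ with $\varphi N\subseteq\cO$ and $\varphi L_1\not\subseteq\cO$. Since $\varphi\Lambda\subseteq\cO$ and $\varphi b\in\cO$, this forces $v(\varphi b)=0$. If $\lambda+br\in N$ with $\lambda\in\Lambda$, then $\varphi br\in\cO$ and hence $r\in\cO$. So $N=L_0$.

Now let $L_1\subseteq N\subsetneq L_0^+$, and choose $\varphi$ with $\varphi N\subseteq\cO$ and $\varphi L_0^+\not\subseteq\cO$. Then $\varphi$ maps $\Lambda$ and $b\varpi^{-1}\cO$ into $\cO$, but it does not map $\Lambda\varpi^{-1}$ into $\cO$. So the row $\psi$ of Lemma \ref{key} has $|\psi|=0$, and $v(\varphi p)=|p|$ for all $p\in P$. If $\lambda+br\in N$ with $\lambda\in\Lambda\varpi^{-1}$ and $r\in\varpi^{-1}\cO$, then $\varphi\lambda\in\cO$ and hence $\lambda\in\Lambda$. So $N=L_1$.
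\end{proof}

To tell different deformations apart, we estimate the depth of these lattices.

\begin{lemma}\label{depth}
We have $j\leq\ell(L_0)\leq-|b|$.
\end{lemma}
\begin{proof}
Put $k=-|b|$. Since $\gamma b=1$ and $|\gamma|\geq0$, we have $k\geq0$. Clearly $L_{-k}\subseteq\cO^n$. If $|p|\geq k$, then $v(\gamma p)\geq k$ and $|b\gamma p|\geq0$, so $p\in L_{-k}$. This shows that $\ell(L_0)=\ell(L_{-k})\leq k$.

For the lower bound, suppose that $g\cO^n\varpi^m\subseteq L_0\subseteq g\cO^n$ with $0\leq m<j$. Let $g_i$ be the columns of $g$ and let $\varphi_i$ be the rows of $g^{-1}$. Then $p_i:=\Pi g_i\varpi^m$ lies in $\Pi L_0=\Lambda$. Moreover $\varphi_i\Lambda\subseteq\cO$, so by Lemma \ref{key} the row $\varphi_i$ agrees on $P$ with a row $\psi_i$ over $\cO$. Choose $p\in\Lambda$ with $|p|=0$. Then
\[
p=\Pi gg^{-1}p=\sum_{i}p_i\varpi^{-m}\psi_ip .
\]
Write $p=as+p'$ and $p_i=as_i+p_i'$ as in Lemma \ref{approx}, and put $\rho=\sum_is_i\varpi^{-m}\psi_i$. Then $|\rho|\geq-m$, and substituting gives
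\[
a(1-\rho a)s=a\rho p'+\sum_ip_i'\varpi^{-m}\psi_ip-p'.
\]
All entries of the right-hand side have valuation at least $j-m\geq1$. Since $|a|=v(s)=0$, we conclude that $v(1-\rho a)\geq1$.

All rows $\rho'\in\rho+Rc$ satisfy $\rho'a=\rho a$, and hence $|\rho'|\leq v(\rho a)=0$. Choose one with $|\rho'|$ maximal. If $|\rho'|<0$, then Lemma \ref{reduce}(2) contradicts maximality. So $\rho'$ is a row over $\cO$ with $\bar\rho'\bar a=1$. This contradicts (E3).
\end{proof}

\begin{proposition}\label{value}
There is an integer $m$ with $j\leq m\leq-|b|$ such that $\Theta(M(\tau))$ is conjugate to $f_m^{-v(\tau)}$ for every $\tau\in R^\times$.
\end{proposition}
\begin{proof}
Let $m=\ell(L_0)$, which satisfies the bounds by Lemma \ref{depth}. By Lemma \ref{positive} we have $w(L_i,L_{i+1})=f_m$ for all $i$. Hence $W(L_0,M(\tau)L_0)=W(L_0,L_{-v(\tau)})=f_m^{-v(\tau)}$, and Theorem \ref{theta} applies.
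\end{proof}

After one stabilization, a dilation is equivalent to a diagonal matrix. This is a standard computation, valid over any ring.

\begin{lemma}\label{stable}
Let $B$ be a ring, let $\gamma$ be a row and $b$ a column of length $n$ over $B$ with $\gamma b=1$, and let $\tau\in B^\times$. Then $M(\tau)\diag(\tau^{-1},1,\dots,1)$ lies in $\GL_n(B)\cap\E_{n+1}(B)$.
\end{lemma}
\begin{proof}
With $X=b(\tau-1)$ we have $1+X\gamma=M(\tau)$ and $1+\gamma X=\tau$. Therefore
\[
\begin{pmatrix}1&X\\0&1\end{pmatrix}
\begin{pmatrix}M(\tau)&0\\0&1\end{pmatrix}
\begin{pmatrix}1&0\\-\gamma&1\end{pmatrix}
=\begin{pmatrix}1&X\\-\gamma&1\end{pmatrix}
=\begin{pmatrix}1&0\\-\gamma&1\end{pmatrix}
\begin{pmatrix}1&0\\0&\tau\end{pmatrix}
\begin{pmatrix}1&X\\0&1\end{pmatrix}.
\]
Diagonal matrices normalize $\E_{n+1}(B)$, and $\diag(\tau^{-1},1,\dots,1,\tau)\in\E_{n+1}(B)$ by Whitehead's lemma. The claim follows.
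\end{proof}

\section{General linear groups over group rings}\label{sec:groups}
It remains to realize the situation of Notation \ref{setup} over group rings. We first recall how a surface gives an exact pair, then choose a suitable finite cover and write down the unimodular row. The main theorems are proved in the last subsection.

\subsection{A recollection of surface groups}
Let $T$ be a closed surface with $\chi(T)<0$, let $H=\pi_1(T)$ and put $n=2-\chi(T)$. Suppose that two two-sided simple closed curves on $T$ cross exactly once. A regular neighbourhood of their union is a one-holed torus. By the classification of surfaces, $T$ has a cell structure with one vertex and one $2$-cell that gives a presentation
\begin{equation}\label{presentation}
H=\langle x,y,z_3,\dots,z_n\mid xyx^{-1}y^{-1}r'\rangle,
\end{equation}
where $r'$ is a word in $z_3,\dots,z_n$, and where $x$ and $y$ are freely homotopic to the two curves with suitable orientations. We call \eqref{presentation} a \emph{handle presentation}, and we also write $z_1=x$ and $z_2=y$.

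Let $r$ be the relator. In the group ring of the free group there are unique elements $a_i$, the right Fox derivatives of $r$, with $r-1=\sum_i(z_i-1)a_i$. We view them in $\Z[H]$ and put
\[
c=(z_1-1,\dots,z_n-1),\qquad a=(a_1,\dots,a_n)^{\mathsf T}.
\]
Then $ca=0$. From the rule $gh-1=(g-1)h+(h-1)$ we get
\begin{equation}\label{fox}
a_1=(y-1)h,\qquad\text{where }h=x^{-1}y^{-1}r'\in H.
\end{equation}

\begin{lemma}\label{surfacepair}
Let $R$ be a valued ring as in Example \ref{examples}, with residue ring $\kappa[N]$, where $N=G$ in the first case. If $H\subseteq N$, then $(c,a)$ is an exact pair over $R$.
\end{lemma}
\begin{proof}
The complex of right modules
\[
\kappa[H]\xrightarrow{\ a\ }\kappa[H]^n\xrightarrow{\ c\ }\kappa[H]
\]
is the cellular chain complex of the universal cover of $T$, which is a plane. So it is exact in the middle. The dual complex of left modules computes the compactly supported cohomology of the plane \cite[VIII.7]{Br82}. So it is exact in the middle, and its last map has cokernel of dimension one over $\kappa$. Since $\kappa[N]$ is free over $\kappa[H]$ on both sides, exactness is preserved under extension of scalars and the cokernel stays non-zero. This gives (E1), (E2) and (E3). Finally $\bar a\neq0$ by \eqref{fox}.
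\end{proof}

We also need Scott's theorem \cite{Sc78}: if $S$ is a closed surface, $S'\to S$ is a connected cover with finitely generated fundamental group and $C\subseteq S'$ is compact, then $S'\to S$ factors through a finite cover of $S$ into which $C$ embeds.

\subsection{The unimodular row associated to a finite cover}

\begin{lemma}\label{covers}
Let $S$ be a closed surface with $\chi(S)<0$, and let $\theta$ be an automorphism of $N=\pi_1(S)$. For every sufficiently large $d$ there is a subgroup $H\subseteq N$ of index $d$ with a handle presentation in which $\theta(y)$ is conjugate in $N$ to $x$ or to $x^{-1}$. If $S$ is orientable and $\theta$ is the identity, such a subgroup exists for every $d\geq3$.
\end{lemma}
\begin{proof}
We begin with the special case. Take two disjoint simple closed curves whose union does not separate $S$, and join them along an arc to a figure eight $\omega$. This is an immersed circle with a single transverse double point $q$, which divides it into two simple loops. The classes of these loops are part of a basis of $H_1(S)$. So there is a homomorphism $N\to\Z/d$ that sends the first loop to $1$ and the second to $-1$.

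In the associated cyclic cover, let $q_i$ with $i\in\Z/d$ be the preimages of $q$. The lift $\omega_i$ of $\omega$ that starts at $q_i$ runs to $q_{i+1}$ and then back to $q_i$. It is therefore a simple closed curve. Different lifts can only meet above $q$. As $d\geq3$, the curves $\omega_0$ and $\omega_1$ meet only in $q_1$. They pass through this point on different branches, so they cross there. Both project to $\omega$, and the corresponding handle presentation has the required property.

For the general case, fix a hyperbolic metric on $S$, so that $N$ acts on $\Hy$. Let $y_0\in N$ represent a filling closed geodesic. Every closed geodesic crosses this one transversally, so some conjugate $x_0$ of $\theta(y_0)$ has an axis that crosses the axis of $y_0$. Replace $x_0$ and $y_0$ by the same large even power. They then preserve the orientation of $\Hy$ and are Schottky generators: there are four disjoint half-planes, two for each generator, such that each generator maps the complement of one of its half-planes onto the other. Let $U$ be a further half-plane that is disjoint from these four and from both axes.

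Since $\chi(S)<0$, there is a two-sided non-separating simple closed geodesic $\delta$ on $S$. Let $\delta_0\in N$ represent it, and choose two disjoint half-planes that are paired by $\delta_0$. Their union with the axis of $\delta_0$ stays away from an open arc of $\partial\Hy$. The limit set of $N$ is all of $\partial\Hy$, so $N$ contains an element whose repelling fixed point lies in this arc and whose attracting fixed point lies in the interior of the ideal boundary of $U$. After conjugating $\delta_0$ by a high power of this element, we may assume that its two half-planes and its axis lie in $U$. Then $x_0,y_0,\delta_0$ are Schottky generators of a subgroup $\Gamma\subseteq N$. Each of the three axes meets the standard fundamental domain of $\Gamma$ in a single segment. Hence the corresponding closed geodesics in $\Hy/\Gamma$ are simple, the first two cross exactly once, and the third is disjoint from them.

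By Scott's theorem the union of these three geodesics embeds in a finite cover $S_1\to S$, of degree $d_1$ say. The third one maps homeomorphically onto $\delta$. Cut $S_1$ along it and insert a chain of $m\geq0$ copies of $S$ cut along $\delta$. The result is a cover of $S$ of degree $d_1+m$, which is connected because $\delta$ does not separate. It still contains the first two curves. In the corresponding handle presentation, $x$ is conjugate in $N$ to $x_0^{\pm1}$ and $y$ is conjugate to $y_0^{\pm1}$. Since $x_0$ is conjugate to $\theta(y_0)$, the claim follows.
\end{proof}

The conjugacy between $x$ and $y$ is what makes the following perturbation of $c$ unimodular.

\begin{lemma}\label{row}
Let $H$ have a handle presentation, let $G$ contain $H$ and let $A$ be a commutative ring. Let $u\in A[G]^\times$ satisfy $uyu^{-1}=x^{\pm1}$. Put $u'=uh$ if the sign is positive and $u'=-x^{-1}uh$ if it is negative, with $h$ as in \eqref{fox}. Then
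\[
\gamma=(x-1+u,\ y-1,\ z_3-1,\dots,z_n-1)\qquad\text{and}\qquad b=(e_1-au'^{-1})u^{-1}
\]
satisfy $\gamma b=1$.
\end{lemma}
\begin{proof}
Using $ca=0$ and \eqref{fox} we compute
\[
\gamma a=ua_1=u(y-1)h=(x^{\pm1}-1)uh=(x-1)u'.
\]
Hence $\gamma(e_1-au'^{-1})=(x-1+u)-(x-1)=u$.
\end{proof}

\begin{remark}\label{bounds}
Suppose that $A[G]$ maps to a valued ring as in Lemma \ref{surfacepair}, and that the image of $u$ has valuation $j\geq1$. Then $|\gamma-c|=j$ and $|b|\geq-2j$. So the images of $\gamma$ and $b$ are as in Notation \ref{setup}, and the integer $m$ in Proposition \ref{value} satisfies $j\leq m\leq2j$.
\end{remark}

\subsection{Free quotients}
We can now prove the two results from the introduction. A subgroup of index $d$ in $\pi_1(S)$ is the fundamental group of a surface of Euler characteristic $d\chi(S)$, so its handle presentations have $n=2-d\chi(S)\geq 3$ generators.

\begin{theorem}\label{mainA}
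Let $S$ be a closed surface with $\chi(S)<0$, let $G$ contain $\pi_1(S)$, and let $\kappa[G]$ be a domain for every field $\kappa$. Put $n=2-d\chi(S)$, where $d\geq3$ if $S$ is orientable and $d$ is sufficiently large otherwise.
\begin{enumerate}
\item Let $A$ be a commutative ring with a homomorphism to a discretely valued field $K$ under which some unit $\tau\in A^\times$ has positive valuation. Then $Q_n(A[G])$ surjects onto a free group of infinite rank.
\item If $A$ is a field that is not algebraic over a finite field, then $H_1(Q_n(A[G]))$ has infinite rank.
\end{enumerate}
In both cases some element of $\GL_n(A[G])\cap\E_{n+1}(A[G])$ has infinite order in $H_1(Q_n(A[G]))$.
\end{theorem}
\begin{proof}
By Lemma \ref{covers}, with $\theta$ the identity, there are a subgroup $H\subseteq\pi_1(S)$ of index $d$ with a handle presentation and an element $g\in\pi_1(S)$ with $gyg^{-1}=x^{\pm1}$.

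For (1), put $u_i=\tau^{3^i}g$ for $i\geq0$. Since $\tau$ is central, $u_iyu_i^{-1}=x^{\pm1}$. Let $\gamma_i$ and $b_i$ be given by Lemma \ref{row} for $u=u_i$, and put
\[
M_i=1+b_i(\tau-1)\gamma_i\in\GL_n(A[G]).
\]
Give $K[G]$ the valuation of Example \ref{examples}(1), and let $e>0$ be the valuation of $\tau$. By Theorem \ref{theta} we have a homomorphism
\[
Q_n(A[G])\longrightarrow Q_n(K[G])\xrightarrow{\ \Theta\ }F.
\]
By Proposition \ref{value} and Remark \ref{bounds} it sends $M_i$ to a conjugate of $f_{m_i}^{-e}$, where $3^ie\leq m_i\leq2\cdot3^ie$. The integers $m_i$ are pairwise distinct, so the images of the $M_i$ in $H_1(F)$ are linearly independent. The image of $Q_n(A[G])$ is a subgroup of $F$ and hence free, and its rank is infinite by what we just showed.

For (2), let $A_0=\Q$ and $\tau=2$ in characteristic zero. In characteristic $p$, let $\tau\in A$ be transcendental over $\mathbb F_p$ and let $A_0=\mathbb F_p(\tau)$. The matrices $M_i$ are defined over $A_0[G]$. Suppose that their classes satisfy a non-trivial linear relation in $H_1(Q_n(A[G]))$. Such a relation involves finitely many matrices, so it already holds in $H_1(Q_n(K[G]))$ for a subfield $K\subseteq A$ that is finitely generated over $A_0$. The $\tau$-adic valuation of $A_0$ extends to a discrete valuation of $K$: extend it to a purely transcendental extension by the Gauss valuation, and then to a finite extension. After normalizing this valuation, the proof of (1) shows that the $M_i$ are linearly independent in $H_1(Q_n(K[G]))$. This is a contradiction.

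In both cases $M_0\diag(\tau^{-1},1,\dots,1)$ has the same image in $Q_n(A[G])$ as $M_0$, and it lies in $\E_{n+1}(A[G])$ by Lemma \ref{stable}.
\end{proof}

\begin{theorem}\label{mainB}
Let $\pi$ be the fundamental group of a closed $3$-manifold that fibres over the circle with connected fibre $S$, where $\chi(S)<0$. Let $A$ be a non-zero commutative ring and let $n=2-d\chi(S)$ with $d$ sufficiently large. Then there is a surjection $Q_n(A[\pi])\to\Z$, and it is non-zero on some element of $\GL_n(A[\pi])\cap\E_{n+1}(A[\pi])$.
\end{theorem}
\begin{proof}
The fibration gives a surjection $\deg\colon\pi\to\Z$ with kernel $N=\pi_1(S)$. Let $t\in\pi$ have degree one, and let $\theta$ be conjugation by $t$ on $N$. By Lemma \ref{covers} there are a subgroup $H\subseteq N$ of index $d$ with a handle presentation and an element $g\in N$ such that $u=gt$ satisfies $uyu^{-1}=x^{\pm1}$. Let $\gamma$ and $b$ be given by Lemma \ref{row}, and put
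\[
M=1+b(t-1)\gamma\in\GL_n(A[\pi]).
\]
Choose a homomorphism from $A$ to a field $\kappa$. The ring $\kappa[N]$ is a domain \cite{FS23}, so $\kappa[\pi]$ is a valued ring as in Example \ref{examples}(2), with $v(u)=v(t)=1$. Let $F\to\Z$ send every $f_m$ to $-1$. By Proposition \ref{value} and Remark \ref{bounds}, the composite
\[
Q_n(A[\pi])\longrightarrow Q_n(\kappa[\pi])\xrightarrow{\ \Theta\ }F\longrightarrow\Z
\]
sends $M$ to $1$. It also sends $M\diag(t^{-1},1,\dots,1)$ to $1$, and this matrix lies in $\E_{n+1}(A[\pi])$ by Lemma \ref{stable}.
\end{proof}

\begin{remark}\label{open}
Let $G$ be a hyperbolic surface group, and let $A$ be $\Z$ or an algebraic extension of a finite field. Lemma \ref{row} still produces unimodular rows over $A[G]$, but neither valuation of Example \ref{examples} can be used with them. No unit of $A$ has positive valuation, and the kernel of a surjection $G\to\Z$ is free, so it contains no closed surface group. We do not know whether $Q_n(A[G])$ is trivial for large $n$ in these cases. We also do not know what happens over $\Q[G]$ for those $n$ that are not congruent to $2$ modulo the Euler characteristic.
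\end{remark}

\end{document}
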